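\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\der}{\partial}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$\hbar$-expansion of irregular conformal blocks]{$\hbar$-expansion of irregular conformal blocks:\\ Voros periods and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irregular Virasoro conformal blocks whose intermediate states form Whittaker modules are studied for a singular point of any integer or half-integer rank. The irregular vectors are constructed recursively and are shown to have the WKB form in a Fock space. The exponential calculus of symbols carries this form over to the blocks, which therefore have a two-parameter topological expansion. Two specialisations settle conjectures on these formal series. As the central charge tends to infinity, the block exponentiates, and the accessory parameters derived from it solve the all-order Bohr-Sommerfeld conditions, as conjectured by Lisovyy and Naidiuk. At central charge one, the block is given, up to a factor independent of the times, by topological recursion on the spectral curve, as conjectured in rank $5/2$ by Iwaki, Lisovyy and Zhuravlov.
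\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Irregular conformal blocks of the Virasoro algebra can be expanded in two ways. In the first, the intermediate states form a Verma module. In the second, due to Gaiotto and Teschner \cite{GT} and Nagoya \cite{Nag}, they form a Whittaker module. Blocks of the second kind appear in expansions of Painlev\'e tau functions at infinity \cite{Nag}, \cite{BLMST} and as partition functions of Argyres-Douglas theories \cite{NU}, \cite{PP}. They are defined by linear algebra alone. No spectral curve is visible in the definition, but two conjectures assert that a curve governs them.

The first conjecture is the irregular analogue of Zamolodchikov's conjecture on the limit of large central charge. Lisovyy and Naidiuk \cite{LN} conjectured that Nagoya's blocks of rank $1$ and $2$ exponentiate in this limit, and that the exponent generates the accessory parameter obtained by inverting an all-order Bohr-Sommerfeld period (a Voros period). Iwaki, Nagoya and Shukuta \cite{INS} recently formulated and tested such statements for all confluent Heun equations. Exponentiation has been shown for formal series in \cite{BDK}, \cite{GH}, and analytically on the one-point torus in \cite{DGP}. All of these results concern Verma modules in the intermediate channel.

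The second conjecture concerns central charge one. Iwaki, Lisovyy and Zhuravlov \cite{ILZ} constructed the block of rank $5/2$, following \cite{PP}, and conjectured that it agrees with the partition function of topological recursion \cite{EO} on the Weierstrass curve. For the Gaiotto vector in a Verma module a relation to topological recursion is known \cite{BBCC}, \cite{BCU}. For Whittaker modules, both conjectures are supported by computations of the first coefficients and, in integer rank, by matrix model arguments \cite{NR}, \cite{RZ}. We know of no earlier proof of either.

In this paper we prove both, and we allow the irregular point to have arbitrary integer or half-integer rank. The spectral curve then has arbitrary genus. The two statements come from one expansion, valid for every central charge.

The method is taken from the work of Takasaki and Takebe \cite{TT} on the $\hbar$-dependent KP hierarchy. They solve an overdetermined system order by order, and derive its compatibility from a commutation relation. They then use Aoki's exponential calculus \cite{Aok} to show that composition does not spoil the form $\exp(S/\hbar)$. We apply the first step to the Whittaker conditions, where it resembles the construction of partition functions of Airy structures \cite{KS}, and the second to the pairing that defines the block. Oscillator variables were used for regular blocks in \cite{BDK}. Once the WKB form is known, the Ward identities turn into loop equations of the type familiar from $\beta$-ensembles \cite{CE}.

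Section 1 recalls the blocks. Section 2 constructs the irregular vectors, and Section 3 establishes the WKB form of all correlators. The first conjecture is proved in Section 4 (Theorem \ref{thm:voros}) and the second in Section 5 (Theorem \ref{thm:TR} and Corollary \ref{cor:TR}). Section 6 lists what is left open. The Appendix works out the lowest terms in rank $5/2$.

\section{Irregular conformal blocks: review}

We write the central charge as $1-6e^2/h$ and rescale the Virasoro generators to $U_n=hL_n$. In the notation of gauge theory, $e=\epsilon_1+\epsilon_2$ and $h=-\epsilon_1\epsilon_2$. The classical limit is $h\to0$ with $e$ fixed. Central charge one is $e=0$, $h=\hbar^2$. Put
\[
 U(w)=\sum_n U_nw^{-n-2},\qquad U[\xi]=\Res\,\xi(w)U(w),
\]
where $\Res$ is the coefficient of $w^{-1}$. For polynomials $\xi,\eta$ we have
\begin{equation}\label{comm}
 [U[\xi],U[\eta]]=h\,U[\xi'\eta-\xi\eta'].
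\end{equation}

Fix $r\geq1$. Let $R\subset K$ be commutative $\mathbb Q$-algebras containing $e,h,c_0=a,c_1,\dots,c_r$, with $c_r$ invertible in $R$ and $h$ invertible in $K$. An expression is called {\em regular} if its coefficients lie in $R$. The {\em Fock module of rank $r$} is $V=K[x_1,x_2,\dots]$, graded by $\deg x_k=k$, with the operators
\[
 Y_{-k}=x_k,\qquad Y_0=a,\qquad Y_k=c_k+\frac{hk}2\der_k\qquad(k\geq1).
\]
Here $\der_k=\der/\der x_k$ and $c_k=0$ for $k>r$. With $Y(w)=\sum Y_nw^{-n-1}$, the Virasoro algebra acts by
\begin{equation}\label{miura}
 U(w)={:}Y(w)^2{:}+eY'(w),
\end{equation}
and
\begin{equation}\label{UY}
 [U[\xi],Y(w)]=h\,(\xi Y)'(w)-\frac{eh}2\,\xi''(w).
\end{equation}
The vector $1$ satisfies
\begin{equation}\label{Lambda}
 U_n1=\Lambda_n,\qquad \Lambda_n=\sum_{i=0}^nc_ic_{n-i}-e(n+1)c_n\qquad(n\geq r).
\end{equation}
For $k\geq1$, formula \eqref{miura} gives
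\begin{equation}\label{leading}
 U_{r+k}-\Lambda_{r+k}=h(kc_r\der_k+B_k),\qquad U_{r-k}=2c_rx_k+B'_k.
\end{equation}
The operators $B_k$ and $B_k'$ are regular. The first lowers the degree by more than $k$, and the second raises it by less than $k$. Hence the ordered monomials in $U_{r-1},U_{r-2},\dots$ applied to $1$ form a basis of $V$. In other words, $V$ is the Whittaker module induced from the character \eqref{Lambda}.

The irregular vectors of the literature can be described together. A {\em cluster of rank $r$} is a pair $p,A\in R[t][w]$, with $p$ monic of degree $r+2$ in $w$ and $\deg_wA\leq r+1$, such that
\[
 p\equiv w^{r+2},\qquad \frac A{p^2}\equiv\sum_{n=r+1}^{2r}\Lambda_nw^{-n-2}\pmod t.
\]
Rational functions such as $A/p^2$ are expanded in powers of $t$. An {\em irregular vector} of the cluster is an element $v\in V[[t]]$ with
\begin{equation}\label{whit}
 U[\xi]\,v=\Res\bigl(\xi A/p^2\bigr)\,v\qquad\text{for all }\xi\in p\,R[w].
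\end{equation}
There are three standard cases. In each, the vector in the cited papers is a scalar prefactor times a solution of \eqref{whit}.
\begin{itemize}
\item[(a)] {\em Nagoya's vertex operator} \cite{Nag}. A primary field of weight $\mu/h$ at $w=t$ is applied to a Whittaker vector with eigenvalues $\lambda_r$ and $\lambda_n=\Lambda_n$ ($n>r$). The result obeys
\[
 U_nv=\bigl(\lambda_n+t^n(ht\der_t+(n+1)\mu)\bigr)v\qquad(n\geq r).
\]
Elimination of $\der_t$ gives \eqref{whit}. Here $p=w^{r+1}(w-t)$, and $A$ is the remainder modulo $p$ of $p^2\bigl(\sum_{n=r}^{2r}\lambda_nw^{-n-2}+\mu(w-t)^{-2}\bigr)$.
\item[(b)] {\em Rank $r+1$} \cite{GT}, \cite{NU}. Here $p=w^{r+2}$ and $A/p^2=\sum_{n>r}\lambda_nw^{-n-2}$, where the $\lambda_n$ are the eigenvalues \eqref{Lambda} in rank $r+1$ with $c_{r+1}=t$. In particular $\lambda_{r+1}=\Lambda_{r+1}+2\mu t$ with a new parameter $\mu$.
\item[(c)] {\em Rank $r+1/2$}. Here $p=w^{r+2}$ and $A/p^2=\sum_{n>r}\Lambda_nw^{-n-2}+tw^{-2r-3}$. The case $r=2$ is that of \cite{PP}, \cite{ILZ}.
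\end{itemize}
Theorem \ref{thm:vector} below shows that $v$ always exists and is unique up to a scalar. We normalise it by $v|_{x=0}=1$.

To form a block, one lowers the rank step by step to $s\in\{1,2\}$, $s\leq r$. Let
\[
 R_s=\bbC[e,h,a_s,\dots,a_r,\boldsymbol\mu,c_1,\dots,c_s,c_s^{-1}],\qquad K_s=R_s[h^{-1}],
\]
and $R_{j+1}=R_j((c_{j+1}))$, $K_{j+1}=K_j((c_{j+1}))$. The symbol $\boldsymbol\mu$ stands for further indeterminates, such as $\mu$, $\lambda_r$ and $\mu_\infty$ below. For $s\leq j\leq r$, let $V_j$ be the Fock module of rank $j$ over $K_j$ with parameters $a_j,c_1,\dots,c_j$. We call it the $j$-th {\em neck}. There are $\gamma=r-s+1$ necks.

Case (b) with $t=c_{j+1}$ gives a vector in $V_j[[c_{j+1}]]$ with the same eigenvalues as $1\in V_{j+1}$. Sending $1$ to this vector defines a homomorphism of Virasoro modules
\[
 \Phi_j\colon V_{j+1}\longrightarrow V_j((c_{j+1})).
\]
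On $V_s$ there is a unique functional $\varphi$ with $\varphi(1)=1$ and
\begin{equation}\label{phi}
 \varphi\,U_n=\delta_{n,0}\,\mu_\infty\varphi\qquad(n<s),
\end{equation}
where $\mu_\infty=0$ if $s=2$. It represents a primary field at $w=\infty$ if $s=1$, and the vacuum if $s=2$.

Now let $v\in V_r[[t]]$ be the irregular vector of a cluster whose coefficients are polynomials in $t,\boldsymbol\mu,c_1,\dots,c_r$. (Shifts of $\boldsymbol\mu$ by polynomials in $e,h$ can be made afterwards.) For operators $X_j$ on the necks we put
\begin{equation}\label{vev}
 \langle X_s\cdots X_r\rangle=
 \frac{\varphi(X_s\Phi_sX_{s+1}\cdots\Phi_{r-1}X_rv)}{\varphi(\Phi_s\cdots\Phi_{r-1}v)}.
\end{equation}
The {\em potential} is
\[
 Q(w)=\langle U(w)\rangle=\sum_nu_nw^{-n-2},
\]
and $u_s,\dots,u_r$ are its {\em accessory parameters}.

The block $\calF$ is the denominator of \eqref{vev} multiplied by a scalar factor. In the literature this factor is fixed by relations $U_nv=(h\calD_n+f_n)v$, with $n=r$ in case (a) and $n\leq r$ in cases (b), (c). The $f_n$ are explicit functions. The $\calD_n$ are the {\em time derivatives}: vector fields on the parameters which fix the $a_j$ and move the potential by
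\begin{equation}\label{time}
 \calD_nQ=-(\xi Q'+2\xi'Q)+O(1/p),\qquad\xi=w^{n+1},
\end{equation}
near the zeros of $p$. Thus
\begin{equation}\label{block}
 h\,\calD_n\log\calF=u_n-f_n.
\end{equation}
For example, in case (a) one has $\calD_r=t^{r+1}\der_t$ and $f_r=\lambda_r+(r+1)\mu t^r$. Both conjectures are statements on the derivatives \eqref{block}. We therefore work with the $u_n$, which do not depend on any normalisation.

\begin{rem}
Other clusters give further strong coupling expansions. For $r=s=2$, $p=(w^2-t^2)^2$ and $A=w^2-t^2$, the potential is that of the Mathieu equation in algebraic form. Theorems \ref{thm:voros} and \ref{thm:TR} apply to it as well.
\end{rem}

\section{Recursive construction of the irregular vector}

In this section $(p,A)$ is any cluster of rank $r$. For $k\geq1$ put
\[
 D_k=U[w^{k-1}p]-\Res(w^{k-1}A/p),
\]
so that \eqref{whit} reads $D_kv=0$. Modulo $t$, the operator $D_k$ equals $D_k^0=U_{r+k}-\Lambda_{r+k}$. Starting from $v_0=1$, we find the coefficients of $v=\sum t^mv_m$ by the following procedure.
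\begin{itemize}
\item (Step 0) Suppose that $v^{(m-1)}=\sum_{i<m}t^iv_i$ satisfies $D_kv^{(m-1)}=O(t^m)$ for all $k$. Put $f=0$.
\item (Step 1) Let $\rho_k$ be the coefficient of $t^m$ in $D_k(v^{(m-1)}+t^mf)$. If every $\rho_k$ vanishes, put $v_m=f$ and stop.
\item (Step 2) Otherwise let $d=\max_k(k+\deg\rho_k)$, and let $\bar\rho_k$ be the part of $\rho_k$ of degree $d-k$. Find a homogeneous polynomial $\bar f$ of degree $d$ with
\begin{equation}\label{step}
 hkc_r\der_k\bar f=\bar\rho_k\qquad(k\geq1).
\end{equation}
\item (Step 3) Replace $f$ by $f-\bar f$ and return to Step 1.
\end{itemize}

\begin{thm}\label{thm:vector}
This procedure yields an irregular vector $v$ with $v|_{x=0}=1$, and every irregular vector is a $K[[t]]$-multiple of it. Moreover
\begin{equation}\label{vWKB}
 v=\exp(S/h),\qquad S\in tR[x][[t]].
\end{equation}
\end{thm}

Existence and uniqueness are known in case (a) \cite{Nag} and in rank $5/2$ \cite{ILZ}. The point here is \eqref{vWKB}.

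\begin{proof}
Only finitely many $\rho_k$ are non-zero. Indeed, $D_k$ involves only the $U_n$ with $n\geq k-2$, which kill a given polynomial when $k$ is large, and each coefficient of $A/p$ in $t$ is a Laurent polynomial in $w$. So $d$ is finite. The system \eqref{step} has a solution by Lemma \ref{lem:compat} below and the Poincar\'e lemma. By \eqref{leading}, Step 3 lowers $d$. Hence the procedure stops. Since $d\geq1$, the polynomial $v_m$ has no constant term.

If $D_k^0f=0$ for all $k$, then by \eqref{leading} all derivatives of the top degree part of $f$ vanish, so $f$ is a constant. Uniqueness follows order by order in $t$.

Put $S=h\log v=\sum_{m\geq1}t^mS_m$. Each $S_m$ lies in $K[x]$ and has no constant term. The operator $D_k$ is at most quadratic in the $h\der_i$, and
\begin{equation}\label{conj}
 e^{-S/h}h\der_ie^{S/h}=\der_iS,\qquad
 e^{-S/h}h^2\der_i\der_je^{S/h}=\der_iS\,\der_jS+h\der_i\der_jS.
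\end{equation}
Hence the coefficient of $t^m$ in $e^{-S/h}D_ke^{S/h}=0$ expresses $(kc_r\der_k+B_k)S_m$ as a regular polynomial in $x$ and the derivatives of $S_1,\dots,S_{m-1}$. Assume that these are regular. If $S_m$ were not, let $S_{m,d}$ be its non-regular homogeneous part of highest degree $d$. The part of degree $d-k$ of the equation shows that $\der_kS_{m,d}$ is regular for every $k$. As $d\geq1$, this is a contradiction.
\end{proof}

\begin{lem}\label{lem:compat}
The right hand sides of \eqref{step} satisfy $j\der_j\bar\rho_k=k\der_k\bar\rho_j$.
\end{lem}

\begin{proof}
Write $p=\sum_lp_lw^l$. For $j\neq k$, formula \eqref{comm} gives $[D_j,D_k]=h(j-k)U[w^{j+k-3}p^2]$. Since $\Res(w^{j+k-3}A)=0$, this is
\[
 [D_j,D_k]=h(j-k)\sum_lp_lD_{j+k-2+l}.
\]
Apply it to $v^{(m-1)}+t^mf$ and take the coefficient of $t^m$:
\[
 D_j^0\rho_k-D_k^0\rho_j=h(j-k)\rho_{j+k+r}.
\]
The right hand side has degree less than $d-j-k$. By \eqref{leading}, the part of degree $d-j-k$ of the left hand side is $hc_r(j\der_j\bar\rho_k-k\der_k\bar\rho_j)$.
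\end{proof}

\section{Asymptotics of the correlators}

Insert fields $Y(w_1),\dots,Y(w_n)$ in \eqref{vev}, on any necks and in any order. Define $W_n$ by their joint cumulant:
\[
 \langle Y(w_1)\cdots Y(w_n)\rangle_{\mathrm{connected}}=h^{n-1}W_n(w_1,\dots,w_n).
\]
This is an iterated Laurent series over $K_s$. The variables on the $j$-th neck are adjoined from left to right, after $c_j$ and before $c_{j+1}$, and $t$ is adjoined last. By Wick's theorem, normal ordering on each neck changes only $W_2$, and only when both points lie on the same neck. In that case it subtracts $\frac12(w_1-w_2)^{-2}$. We denote the normally ordered version by $W_n^\circ$. It is symmetric in the variables on each neck and can be restricted to their diagonals.

\begin{thm}\label{thm:regular}
All coefficients of the series $W_n$ belong to $R_s$. In particular they are polynomials in $e$ and $h$.
\end{thm}

The coefficients of $v$ and of $\Phi_j$ contain arbitrarily high powers of $h^{-1}$, so the theorem asserts a great deal of cancellation. Two lemmas account for it. Put $E_\sigma=\exp(\sum_k\sigma_kx_k/h)$ and $\deg\sigma_k=k$. The first lemma is the product formula of \cite{Aok}, in the formal version of \cite[Section 3]{TT}.

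\begin{lem}\label{lem:exp}
Let $\psi\colon K[x]\to K$ be linear, with $\psi(1)=1$ and $\psi(E_\sigma)=e^{G(\sigma)/h}$, $G\in R[[\sigma]]$. If $S\in tR[x][[t]]$, then
\[
 \psi\bigl(E_\sigma e^{S/h}\bigr)=e^{\tilde G/h},\qquad\tilde G\in R[[\sigma]][[t]].
\]
\end{lem}

\begin{proof}
Since $x_kE_\sigma=h\der_{\sigma_k}E_\sigma$, the left hand side is the value at $z=1$, $x=0$ of
\[
 \exp\Bigl(zh\sum_k\der_{x_k}\der_{\sigma_k}\Bigr)e^{(G+S)/h}.
\]
Write this as $\exp(h^{-1}\sum_lz^lG_l)$. Differentiation in $z$ gives $G_0=G+S$ and
\[
 (l+1)G_{l+1}=\sum_k\Bigl(h\der_{x_k}\der_{\sigma_k}G_l+\sum_{i=0}^l\der_{x_k}G_i\,\der_{\sigma_k}G_{l-i}\Bigr).
\]
So every $G_l$ is regular. Given $m$, choose $C$ such that the coefficient of $t^i$ in $S$ has degree at most $Ci$ for $i\leq m$. By induction, the coefficient of $t^i$ in $G_l$ has degree at most $Ci-l$ in $x$. Hence $\sum_lG_l$ is a finite sum modulo $t^{m+1}$.
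\end{proof}

\begin{lem}\label{lem:kernel}
We have $\varphi(E_\sigma)=e^{G/h}$ with $G\in R_s[[\sigma]]$, and $\Phi_j(E_\sigma)=e^{G/h}$ with $G\in R_j[x]((c_{j+1}))[[\sigma]]$.
\end{lem}

\begin{proof}
Let $\Psi$ be $\varphi$ or $\Phi_j$, let $\rho$ be the rank of its source, and put $G=h\log\Psi(E_\sigma)$. Denote by $G_d$ the part of degree $d$ in $\sigma$. The part $G_0$ is zero for $\varphi$, and is regular for $\Phi_j$ by \eqref{vWKB}.

On $E_\sigma$, the operator $Y_k$ acts as $c_k+k\sigma_k/2$ and $Y_{-k}$ acts as $h\der_{\sigma_k}$. By \eqref{miura} and \eqref{conj},
\begin{equation}\label{kernel}
 e^{-G/h}\,\Psi(U_{\rho-k}E_\sigma)=2c_\rho\der_{\sigma_k}G+\cdots\qquad(k\geq1).
\end{equation}
The dots stand for a regular expression in $\sigma$ and the derivatives of $G$. Its part of degree $d-k$ involves only $G_0,\dots,G_{d-1}$. Indeed, the terms $c_iY_{\rho-k-i}$ with $i<\rho$ involve $G_{d-\rho+i}$, and the remaining terms involve parts of total degree $d-\rho$.

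For $\Psi=\varphi$, the left hand side of \eqref{kernel} is a regular constant by \eqref{phi}. For $\Psi=\Phi_j$ it equals $e^{-G/h}U_{\rho-k}e^{G/h}$, where $U_{\rho-k}$ acts on the variables $x$ of $V_j$. By \eqref{conj}, its part of degree $d-k$ is a regular expression in $G_0,\dots,G_{d-k}$. In both cases the regularity of $G_0,\dots,G_{d-1}$ implies that of every $\der_{\sigma_k}G_d$, and hence that of $G_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Insert $\calV_j={:}\exp(\sum_{n\neq0}\tau_{j,n}Y_n/h){:}$ on the $j$-th neck. It is enough to show that $h\log\langle\calV_s\cdots\calV_r\rangle$ is regular, because its derivatives at $\tau=0$ are the coefficients of the $W_n^\circ$, apart from the constant term $a_j$ of $wW_1$. We have
\begin{equation}\label{Vaction}
 \calV_j\,e^{S(x)/h}=E_\sigma\exp\frac1h\Bigl(\sum_{k\geq1}\tau_{j,k}c_k+S\bigl(x_k+k\tau_{j,k}/2\bigr)\Bigr),\qquad\sigma_k=\tau_{j,-k}.
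\end{equation}

Let $\psi_s=\varphi$ and $\psi_{j+1}=\psi_j\calV_j\Phi_j$. We claim that $\psi_j(E_\sigma)$ is a unit of $K_j$ times $e^{G/h}$, where $G\in R_j[[\sigma,\tau]]$ has no constant term. For $j=s$ this is Lemma \ref{lem:kernel}.

For the inductive step, work modulo monomials of large degree in $\tau$ and in the variables $\sigma'$ belonging to $V_{j+1}$, with $\deg\tau_{i,n}=|n|$. By Lemma \ref{lem:kernel}, $\Phi_j(E_{\sigma'})=e^{S/h}$ with $S$ regular. After the substitution $\sigma'_k\mapsto c_{j+1}^C\sigma'_k$ with $C$ large, $S$ is a power series in $c_{j+1}$ without constant term. Apply \eqref{Vaction}, and then Lemma \ref{lem:exp} to $\psi_j/\psi_j(1)$ with $t=c_{j+1}$, counting $\tau$ and $\sigma'$ among the coefficients. Undoing the substitution proves the claim for $j+1$.

One more application of \eqref{Vaction} and Lemma \ref{lem:exp}, to $\psi_r(\calV_rv)$ with $v$ as in \eqref{vWKB}, completes the proof.
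\end{proof}

\section{Asymptotics of the accessory parameters}

We first turn the Ward identities into equations for the $W_n$. Put
\[
 Q_0=\frac A{p^2}+\frac{\mu_\infty w^r}p .
\]
For $I=(w_1,\dots,w_n)$, let the variable $w$ be placed at the left end of one of the necks. We write $\Res_j$ for the residue in $w$ when this is the $j$-th neck, and we omit the index of $W$ when the arguments determine it.

\begin{prop}\label{prop:loop}
There is a polynomial $P_n(w;I)$ in $w$, of degree less than $\gamma$ and independent of the neck carrying $w$, such that
\begin{multline}\label{loop}
 hW^\circ_{n+2}(w,w,I)+\sum_{I_1\sqcup I_2=I}W(w,I_1)W(w,I_2)+e\der_wW_{n+1}(w,I)\\
 =\delta_{n,0}Q_0+\frac1{p(w)}\biggl(P_n(w;I)+\sum_{i=1}^n\der_{w_i}\frac{p(w_i)W_n(I)}{w-w_i}
 -\delta_{n,1}\frac e2\der_{w_1}^2\frac{p(w_1)}{w-w_1}\biggr).
\end{multline}
Moreover
\begin{equation}\label{period}
 \Res\nolimits_jW_{n+1}(w,I)=\delta_{n,0}\,a_j\qquad(s\leq j\leq r).
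\end{equation}
\end{prop}

\begin{proof}
Insert $p(w)U(w)=\sum_{m\in\mathbb Z}U[w^mp]w^{-m-1}$ together with the fields $Y(w_i)$. Move the terms with $m\geq0$ to the right and those with $m<0$ to the left. They commute with the $\Phi_j$. By \eqref{UY}, passing $Y(w_i)$ in either direction replaces this field by
\[
 h\,\der_{w_i}\frac{p(w_i)Y(w_i)}{w-w_i}-\frac{eh}2\der_{w_i}^2\frac{p(w_i)}{w-w_i},
\]
with $1/(w-w_i)$ expanded according to the order of the variables.

On $v$, the terms with $m\geq0$ give the factor $A/p$ by \eqref{whit}. At the left end, the coefficient of $w^l$ is $U_{r-l}$ plus lower modes. By \eqref{phi}, the terms with $l\geq\gamma$ give the factor $\mu_\infty w^r$. The other terms give a polynomial of degree less than $\gamma$ which does not depend on the starting position.

Now pass from moments to cumulants and divide by $h^n$. The scalar factors survive only for $n=0$, and the term with $e/2$ only for $n=1$. By \eqref{miura}, the cumulant of $U(w)$ with the $Y(w_i)$ is $h^n$ times the left hand side of \eqref{loop}. Finally, \eqref{period} holds because $Y_0$ acts on $V_j$ as the scalar $a_j$.
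\end{proof}

For $n=0$, both sides of \eqref{loop} equal $Q$. Thus
\begin{equation}\label{potential}
 Q=Q_0+P/p,\qquad\deg_wP<\gamma,
\end{equation}
and $Q$ is regular by Theorem \ref{thm:regular}. The coefficients of $P$ and the accessory parameters determine each other by a unitriangular affine map.

At $t=0$ we have $v=1$. If $r>s$, the block then reduces to the {\em shortened block}, which has one neck fewer and the cluster (b) with $t=c_r$. We call a potential of the form \eqref{potential} {\em adapted} if
\begin{itemize}
\item its accessory parameters lie in $R_r[[t]]$, and $u_r|_{t=0}$ is the eigenvalue $\Lambda_r$ of $V_r$;
\item for $r>s$, its value at $t=0$ is adapted for the shortened block.
\end{itemize}
The potential of the block is adapted.

An adapted potential has an expansion on the $j$-th neck, in the ring
\[
 \calN_j=R_j((w))((c_{j+1}))\cdots((c_r))[[t]].
\]
In this expansion one may put $t=0$, then $c_r=0$, and so on down to $c_{j+1}=0$. The result begins with $c_j^2w^{-2j-2}$. Since $j\geq1$, the Riccati equation
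\begin{equation}\label{riccati}
 y^2+ey'=Q
\end{equation}
of $e^2\psi''=Q\psi$ can be solved order by order in $t,c_r,\dots,c_{j+1},w$. It has exactly one solution $y^{(j)}\in\calN_j$ with leading term $c_jw^{-j-1}$. In the same way, $2y^{(j)}+e\der_w$ is invertible on $\calN_j$.

The solution $y^{(j)}$ is the WKB series $\sum_le^ly_l$, where $y_0=\sqrt Q$ and
\[
 2y_0y_l=-y_{l-1}'-\sum_{0<i<l}y_iy_{l-i}.
\]
The terms with odd $l$ add up to $-\frac e2\der_w\log\sum_le^{2l}y_{2l}$, which has residue $(j+1)e/2$.

\begin{thm}\label{thm:voros}
The potential $Q$ of the block has a limit at $h=0$. This limit is the unique adapted potential independent of $h$ whose Voros periods are
\begin{equation}\label{voros}
 \sum_{l\geq0}e^{2l}\Res\nolimits_jy_{2l}=a_j-\frac{(j+1)e}2\qquad(s\leq j\leq r).
\end{equation}
\end{thm}

For a single neck, $\Res_r y_{2l}$ is the Taylor expansion in $t$ of $(2\pi i)^{-1}\oint y_{2l}\,dw$ over a small fixed circle around $w=0$. This circle encloses the zeros of $p$ and the turning points which tend to $0$ with $t$. In case (a), equation \eqref{block} integrates to
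\[
 h\log\calF=\int\bigl(u_r-\lambda_r-(r+1)\mu t^r\bigr)\frac{dt}{t^{r+1}}.
\]
So the classical block exists, and its derivative gives the accessory parameter defined by the Bohr-Sommerfeld condition. For $r=s=1$ and $r=s=2$ the equation $e^2\psi''=Q\psi$ is the confluent and the biconfluent Heun equation, and this is the conjecture of \cite{LN}. Moving the contour across a pole only shifts $a_r$ by a local exponent.

\begin{lem}\label{lem:matrix}
For an adapted potential, the matrix
\[
 M_{jm}=\Res\nolimits_j\bigl(2y^{(j)}+e\der_w\bigr)^{-1}(w^m/p)\qquad(s\leq j\leq r,\ 0\leq m<\gamma)
\]
is invertible over $R_r[[t]]$.
\end{lem}

\begin{proof}
At $t=0$ we have $w^m/p=w^{m-r-2}$. On the $r$-th neck its image under the inverse operator is $w^{m-1}(1+O(w))/2c_r$. Hence $M_{rm}=\delta_{m,0}/2c_r$ at $t=0$. The complementary minor is the corresponding matrix of the shortened block. The lemma follows by induction on $\gamma$.
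\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:voros}]
By Theorem \ref{thm:regular} we may put $h=0$ in \eqref{loop} with $n=0$. The term $hW_2^\circ$ disappears, and $W_1|_{h=0}$ solves \eqref{riccati} on each neck. Its leading term is $c_jw^{-j-1}$, so it equals $y^{(j)}$. Then \eqref{period} says $\Res_jy^{(j)}=a_j$, which is \eqref{voros}.

Two adapted solutions of \eqref{voros} agree at $t=0$, by the definition if $\gamma=1$ and by induction if $\gamma>1$. Suppose that they first differ at order $t^m$, by $\tilde P/p$. The Riccati solutions then differ at this order by $(2y^{(j)}+e\der_w)^{-1}(\tilde P/p)$, taken at $t=0$. All residues of this difference vanish, so $\tilde P=0$ by Lemma \ref{lem:matrix}.
\end{proof}

At $e=h=0$, Theorem \ref{thm:voros} reduces to the Seiberg-Witten conditions $\Res_j\sqrt Q=a_j$. From now on $y$ denotes this square root, that is, $y=W_1|_{e=h=0}$. It determines the whole expansion, for every central charge.

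\begin{prop}\label{prop:unique}
Equations \eqref{loop} and \eqref{period} determine the coefficients $W_{g,l,n}$ of $h^ge^l$ in the $W_n$ recursively from $y$.
\end{prop}

\begin{proof}
Give $W_{g,l,n+1}$ the weight $2g+l+n$. If this weight is positive, the coefficient of $h^ge^l$ in \eqref{loop} has the form
\[
 2y\,W_{g,l,n+1}(w,I)=\tilde P(w;I)/p(w)+(\text{terms of smaller weight}),
\]
with one polynomial $\tilde P$ of degree less than $\gamma$ for all necks. Divide by $2y$ and take $\Res_j$. By \eqref{period} and Lemma \ref{lem:matrix} at $e=h=0$, the resulting $\gamma$ linear equations determine $\tilde P$.
\end{proof}

\section{Topological recursion}

In this section $e=0$, and we write $W_n=\sum_gh^gW_{g,n}$. We assume that
\begin{equation}\label{hyp}
 \parbox{0.8\textwidth}{every common zero of $p$ and $A$ is a multiple zero of $p$ and a simple zero of $A$.}
\end{equation}
This holds in cases (a), (b) and (c). Recall also that the $a_j$ are indeterminates, as is $\mu_\infty$ if $s=1$.

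Let $k$ be the field of iterated Laurent series in $c_{s+1},\dots,c_r,t$ over the field of rational functions in the $a_j$, $\boldsymbol\mu$ and $c_1,\dots,c_s$. The {\em spectral curve} $\Sigma$ over $k$ is
\[
 y^2=Q|_{h=0}=N(w)/p(w)^2,
\]
and $\iota$ is its involution $y\mapsto-y$.

Differentiating $\Res_jy=a_j$ in the $a_i$ shows that the coefficients of $P|_{h=0}$ in \eqref{potential} have an invertible Jacobian. They are therefore algebraically independent over $\bbC(\boldsymbol\mu,c_1,\dots,c_r,t)$. In particular $N$ has degree $2\gamma+2$. It has no multiple zero outside the zeros of $p$, because this would make $-P(0)$ a critical value of $N/p-P(0)$. By \eqref{hyp} it has none at the zeros of $p$ either.

Thus $\Sigma$ has genus $\gamma$, and the forms $\alpha_m=w^mdw/(py)$, $0\leq m<\gamma$, are a basis of its holomorphic differentials. Each neck gives an expansion of the functions on $\Sigma$. We use the functionals $\Res_j$ as $A$-periods. By Lemma \ref{lem:matrix}, the period matrix of the $\alpha_m$ is invertible.

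We need the normalised fundamental bidifferential. Put $\tilde y=py$. Choose a symmetric polynomial $H(w,w_1)$ of degree at most $\gamma+1$ in each variable with $H(w,w)=2N(w)$. For points $z,z_1$ over $w,w_1$, the classical kernel of Klein is
\[
 B_0=\frac{H+2\tilde y\tilde y_1}{4(w-w_1)^2\tilde y\tilde y_1}\,dw\,dw_1
 =d_z\Bigl(\frac{\tilde y+\tilde y_1}{2\tilde y_1(w_1-w)}\Bigr)dw_1+\sum_m\eta_m(z)\alpha_m(z_1).
\]
The second expression, with suitable meromorphic forms $\eta_m$, follows because $H-2N(w)-N'(w)(w_1-w)$ is divisible by $(w-w_1)^2$. Subtract holomorphic forms from the $\eta_m$ so that their periods vanish, and call the result $B$. Its periods in $z$ vanish. We shall see that it is symmetric.

Let $\omega_{0,1}=y\,dw$ and $\omega_{0,2}=B$. Topological recursion \cite{EO} defines the other $\omega_{g,n}$ by
\begin{multline}\label{TR}
 \omega_{g,n+1}(z_0,I)=\sum_b\Res_{z=b}\frac{\int_{\iota z}^zB(z_0,\cdot)}{4\,\omega_{0,1}(z)}
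 \Bigl(\omega_{g-1,n+2}(z,\iota z,I)\\
 +{\sum}'\,\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\iota z,I_2)\Bigr).
\end{multline}
Here $b$ runs over the {\em turning points}, that is, the ramification points which are not poles of $y$. The inner sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and the prime excludes terms containing $\omega_{0,1}$.

We use the following standard facts, valid for symmetric $B$ \cite{EO}, \cite{BEO}.
\begin{itemize}
\item For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric and has poles only at turning points, and $\omega_{g,n}(z,\cdot)+\omega_{g,n}(\iota z,\cdot)$ is holomorphic there. On $\Sigma$ this sum is therefore zero.
\item With the terms containing $\omega_{0,1}$ restored, the bracket in \eqref{TR} is, near each turning point, the pull-back of a holomorphic quadratic differential in $w$.
\end{itemize}
These are algebraic statements. They hold over the algebraic closure of $k$, which is isomorphic to $\bbC$.

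Put $\hat\omega_{0,2}=B-\frac12dw\,dw_1/(w-w_1)^2$, and $\hat\omega_{g,n}=\omega_{g,n}$ otherwise. Every $\hat\omega_{g,n}$ is odd under $\iota$ in each variable.

\begin{thm}\label{thm:TR}
Under the assumption \eqref{hyp}, the expansion of $\hat\omega_{g,n}$ on any choice of necks is $W_{g,n}\,dw_1\cdots dw_n$.
\end{thm}

For a single neck, the formal periods are the Taylor expansions of integrals over a fixed circle. The $\omega_{g,n}$ are then the expansions in $t$ of the usual forms on an elliptic curve, with this circle as the $A$-cycle.

\begin{proof}
Let $\hat W_{g,n}=\hat\omega_{g,n}/dw_1\cdots dw_n$. By Proposition \ref{prop:unique} it suffices to verify \eqref{period} and \eqref{loop} for these functions. The periods of $\hat\omega_{0,2}$ vanish by construction. By \eqref{TR}, the higher forms are, in their first variable, combinations of Taylor coefficients of $B$. So their periods vanish too.

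For $(g,n)\neq(0,0)$, let $G(w)$ be the coefficient of $h^g$ in the left hand side of \eqref{loop}, formed with the $\hat W$. It is even under $\iota$, hence rational in $w$. We locate its poles.

{\em Turning points.} Express the full bracket of \eqref{TR} through the $\hat\omega$. The terms linear in $dw\,dw_i/(w-w_i)^2$ cancel by oddness. For $(g,n)=(1,0)$ we use $\hat W^\circ_{0,2}(w,w)\,dw^2=-B(z,\iota z)$. The result is $-G\,dw^2$, plus, for $(g,n)=(0,2)$, a term holomorphic at the turning points. So $G$ has no pole there. For $(g,n)=(0,1)$ this is seen directly from $G=2y\hat W_{0,2}$.

{\em The points $w_i$.} The only singular term is $2\hat W_{0,2}(w,w_i)\hat W_{g,n}(w,I\setminus w_i)$. Its polar part is $\der_{w_i}\bigl(\hat W_{g,n}(I)/(w-w_i)\bigr)$.

{\em A zero $w_*$ of $p$, of multiplicity $m$.} All forms except $\omega_{0,1}$ are holomorphic above $w_*$. If $\Sigma$ is unramified there, then $y$ has a pole of order $m$, and $G$ has a pole of order at most $m$. If it is ramified, then $m\geq2$ by \eqref{hyp}, and $y=O((w-w_*)^{1/2-m})$. The other $\hat W$ are $O((w-w_*)^{-1/2})$ in each variable, and $\hat W^\circ_{0,2}(w,w)=O((w-w_*)^{-2})$. Again the order is at most $m$.

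{\em Infinity.} Here $y=O(w^{-s})$, and the other $\hat W$ are $O(w^{-2})$ in each variable. So $G=O(w^{-s-2})$.

Consequently
\[
 p(w)G(w)-\sum_i\der_{w_i}\frac{p(w_i)\hat W_{g,n}(I)}{w-w_i}
\]
is a polynomial in $w$ of degree at most $r-s=\gamma-1$. This is \eqref{loop}.

The case $(g,n)=(0,1)$ of this argument does not use the symmetry of $B$. It gives $\hat W_{0,2}=W_{0,2}$. Since $W_2^\circ$ is symmetric on a neck, $B$ is symmetric. The facts quoted above are therefore available in all other cases.
\end{proof}

It remains to compare the block with the free energies $F_g$ of \cite{EO}. We use their variational formula, with the signs of $F_g$ chosen to match \eqref{TR}. Suppose that a deformation at fixed $w$ and fixed $A$-periods changes $\omega_{0,1}(z_0)$ by $\sum_q\Res_{z=q}B(z_0,z)f(z)$, the sum being over poles of $\omega_{0,1}$. Then it changes $F_g$ by $\sum_q\Res_qf\,\omega_{g,1}$ for $g\geq1$.

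\begin{cor}\label{cor:TR}
In cases {\rm(a), (b), (c)}, let $\calD_n$ be one of the time derivatives, with $n\geq s$. At central charge one,
\[
 u_n=u_n|_{h=0}+\sum_{g\geq1}\hbar^{2g}\,\calD_nF_g .
\]
Thus $\log\calF=\sum_{g\geq0}\hbar^{2g-2}F_g$ up to a term independent of the times, where the prepotential $F_0$ is defined by $\calD_nF_0=u_n|_{h=0}-f_n$.
\end{cor}

\begin{proof}
Let $\xi=w^{n+1}$, and let $q$ run over the points of $\Sigma$ above the zeros of $p$. By \eqref{time}, the form $\calD_n(y\,dw)$ equals $-d(\xi y)$ plus a holomorphic form near each $q$. It is holomorphic elsewhere, and its periods vanish. The form $\sum_q\Res_{z=q}B(\cdot,z)\,\xi y(z)$ has the same properties, so the two agree. Hence
\[
 \calD_nF_g=\sum_q\Res_q\,\xi y\,\omega_{g,1}.
\]
This is the sum of the residues of $2\xi y\hat W_{g,1}\,dw$ at the zeros of $p$ in the $w$-line.

By Theorem \ref{thm:TR} and \eqref{loop} with no further variables, $2y\hat W_{g,1}$ is the coefficient of $h^g$ in $Q$, minus terms which do not contain $y$. These terms are holomorphic at the zeros of $p$, except for at most a double pole at $w=0$ in case (c). That pole is cancelled by $\xi$. So $\calD_nF_g$ is the coefficient of $h^g$ in $\Res\,\xi Q=u_n$.
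\end{proof}

In case (c) with $r=s=2$, the substitution $w=1/X$ gives
\begin{equation}\label{PI}
 Q\,dw^2=\bigl(tX^3+c_2^2X^2+2c_1c_2X+u_2\bigr)dX^2 .
\end{equation}
After an affine change of $X$, the spectral curve is the Weierstrass curve of Painlev\'e I. The neck is its vanishing cycle, and $\calD_2$ is proportional to the derivative in the Painlev\'e time. Corollary \ref{cor:TR} is then the identity conjectured in \cite{ILZ}.

\section{Concluding remarks}

The input of our construction is a cluster and the numbers $a_j$. Its output is a family of correlators with coefficients polynomial in $e$ and $h$, computed from the spectral curve by Proposition \ref{prop:unique}. Iwaki \cite{Iwa} showed that the discrete Fourier transform of the partition function of topological recursion on \eqref{PI} is a formal tau function of Painlev\'e I. Corollary \ref{cor:TR} identifies the time-dependent part of that partition function with a Virasoro block. For general central charge, it would be natural to compare the recursion with refined topological recursion \cite{KO}.

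All our statements concern formal series, and they determine $\calF$ only through its time derivatives. We have not studied Borel summability. Some of the series tested in \cite{INS} come from the quantum Painlev\'e equations \cite{BST} rather than from Whittaker conditions. We have not proved that these coincide with the blocks of suitable clusters, so Theorem \ref{thm:voros} settles the conjectures of \cite{INS} only where the block is defined as in Section 1.

\appendix
\section{Example (Painlev\'e I)}

Take \eqref{PI} with $c_1=0$ and $c_2=1$, and put $\nu=a_2-3e/2$. By Theorem \ref{thm:regular}, the coefficients of $u_2$ in $t$ are polynomials in $\nu,e,h$. Give $\nu,e,h,t$ the weights $1,1,2,-1/2$. Then $u_2$ has weight $1$, and it is even in $t$.

At $e=h=0$ we have $y=w^{-3}(1+t/w+u_2w^2)^{1/2}$, so
\[
 \nu=\Res y=\frac{u_2}2-\frac{15}{64}t^2u_2^2+O(t^4).
\]
By Theorem \ref{thm:voros}, the corrections in $e$ at $h=0$ are those of the Bohr-Sommerfeld rule for the cubic oscillator. The first of them adds $7e^2t^2/32$ to $u_2$.

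The coefficient of $ht^2$ can be read off at $e=0$, $\nu\to0$. The curve becomes $X^2(1+tX)$, with uniformising parameter $\zeta=\sqrt{1+tX}$, and
\[
 W^\circ_{0,2}(w,w)\,dw^2=-B(\zeta,-\zeta)=\frac{t^2\,dX^2}{16(1+tX)^2}.
\]
The period of $W_{1,1}$ vanishes only if the coefficient of $h$ in $u_2$ is the value $t^2/16$ of this expression at $X=0$. Altogether,
\[
 u_2=2\nu+\frac{60\nu^2+7e^2+2h}{32}\,t^2+O(t^4).
\]

\begin{thebibliography}{BLMST}
\bibitem[Aok]{Aok} T. Aoki, Calcul exponentiel des op\'erateurs microdiff\'erentiels d'ordre infini, II, Ann. Inst. Fourier 36 (1986).
\bibitem[BDK]{BDK} M. Be\c{s}ken, S. Datta and P. Kraus, Semi-classical Virasoro blocks: proof of exponentiation, arXiv:1910.04169.
\bibitem[BLMST]{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, On Painlev\'e/gauge theory correspondence, Lett. Math. Phys. 107 (2017).
\bibitem[BST]{BST} G. Bonelli, A. Shchechkin and A. Tanzini, Refined Painlev\'e/gauge theory correspondence and quantum tau functions, preprint (2025).
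\bibitem[BBCC]{BBCC} G. Borot, V. Bouchard, N. K. Chidambaram and T. Creutzig, Whittaker vectors for $\mathcal W$-algebras from topological recursion, Selecta Math. 30 (2024).
\bibitem[BCU]{BCU} G. Borot, N. K. Chidambaram and G. Umer, Whittaker vectors at finite energy scale, topological recursion and Hurwitz numbers, preprint (2024).
\bibitem[BEO]{BEO} G. Borot, B. Eynard and N. Orantin, Abstract loop equations, topological recursion and new applications, Commun. Number Theory Phys. 9 (2015).
\bibitem[CE]{CE} L. Chekhov and B. Eynard, Matrix eigenvalue model: Feynman graph technique for all genera, JHEP (2006).
\bibitem[DGP]{DGP} H. Desiraju, P. Ghosal and A. Prokhorov, Proof of Zamolodchikov conjecture for semi-classical conformal blocks on the torus, arXiv:2407.05839.
\bibitem[EO]{EO} B. Eynard and N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).
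\bibitem[GT]{GT} D. Gaiotto and J. Teschner, Irregular singularities in Liouville theory and Argyres-Douglas type gauge theories, JHEP (2012).
\bibitem[GH]{GH} M. Gerbershagen and J. Hollweck, Exponentiation of higher-point and higher-genus Virasoro conformal blocks in the semiclassical limit, arXiv:2606.18345.
\bibitem[Iwa]{Iwa} K. Iwaki, 2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis, Commun. Math. Phys. 377 (2020).
\bibitem[ILZ]{ILZ} K. Iwaki, O. Lisovyy and Yu. Zhuravlov, Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches, preprint (2025).
\bibitem[INS]{INS} K. Iwaki, H. Nagoya and A. Shukuta, Accessory parameter of confluent Heun equations, Voros periods and classical irregular conformal blocks, arXiv:2605.06079.
\bibitem[KO]{KO} O. Kidwai and K. Osuga, Quantum curves from refined topological recursion: the genus 0 case, Adv. Math. 432 (2023).
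\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, Airy structures and symplectic geometry of topological recursion, arXiv:1701.09137.
\bibitem[LN]{LN} O. Lisovyy and A. Naidiuk, Accessory parameters in confluent Heun equations and classical irregular conformal blocks, Lett. Math. Phys. 111 (2021).
\bibitem[Nag]{Nag} H. Nagoya, Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations, J. Math. Phys. 56 (2015).
\bibitem[NR]{NR} T. Nishinaka and C. Rim, Matrix models for irregular conformal blocks and Argyres-Douglas theories, JHEP (2012).
\bibitem[NU]{NU} T. Nishinaka and T. Uetoko, Argyres-Douglas theories and Liouville irregular states, JHEP (2019).
\bibitem[PP]{PP} H. Poghosyan and R. Poghossian, A note on rank 5/2 Liouville irregular block, Painlev\'e I and the $\mathcal H_0$ Argyres-Douglas theory, JHEP (2023).
\bibitem[RZ]{RZ} C. Rim and H. Zhang, Classical Virasoro irregular conformal block, JHEP (2015).
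\bibitem[TT]{TT} K. Takasaki and T. Takebe, $\hbar$-expansion of KP hierarchy: recursive construction of solutions, arXiv:0912.4867.
\end{thebibliography}
\end{document}
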